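\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\bbc{\mathbb{C}}
\def\bbf{\mathbb{F}}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Hom{Hom}

\begin{document}
\title{Almost flat groups: the optimal index of a large cyclic quotient.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with a connected Cayley graph of diameter $R\ge |G|^{1/d}$. By a theorem of Breuillard and Tointon, some subgroup of $G$, of index bounded in terms of $d$, has a cyclic quotient of order $\gg_d R$. We prove that the best possible bound for this index is
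\[
2^{(\frac12+o(1))(\log_2 d)^2}.
\]
The bounds available before were at least factorial in $d$. The main step is an optimal form of Jordan's theorem for a single eigenvector: every finite subgroup of $\GL_d(\bbc)$ has an orbit of at most this size on projective space.

As applications we find the least index in which a group of polynomial growth of degree $d$ must map onto $\bbz$. Under a mild condition on composition factors, we also find the largest diameter allowed by the Lubotzky--Weiss inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main results.}
Logarithms are to base $2$. Generating sets are symmetric and contain $1$. For a generating set $Y$ of a finite group $G$, let $\diam(G,Y)$ be the least $R$ such that $Y^R=G$, and let
\[
\diam(G):=\max_Y \diam(G,Y).
\]
Groups with $\diam(G)\ge |G|^{1/d}$ for a fixed $d$ are called {\em almost flat}. Breuillard and Tointon~\cite{BT} proved a finite counterpart of Gromov's theorem for them: there are an integer $\iota$ and a number $c>0$, depending only on $d$, such that
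\begin{center}
{\em if $\diam(G)\ge |G|^{1/d}$, then a subgroup of $G$ of index at most $\iota$\\ has a cyclic quotient of order at least $c\diam(G)$.}
\end{center}
Let $\iota(d)$ be the least $\iota$ for which this holds with some $c>0$. The proof in \cite{BT} does not give an explicit bound for $\iota(d)$. We determine $\log\iota(d)$ asymptotically.

\begin{thm}[Cyclic quotient]\label{t:main}
For $d\ge 4$ we have
\[
\log \iota(d)=\tfrac12(\log d)^2+O(\log d\,\log\log d).
\]
\end{thm}

The same function answers a question about linear groups. Let $f(d)$ be the least integer such that every finite subgroup of $\GL_n(\bbc)$, $1\le n\le d$, has an orbit of size at most $f(d)$ on the lines of $\bbc^n$. Equivalently, it has a subgroup of index at most $f(d)$ with a common eigenvector.

\begin{thm}[Small orbit]\label{t:orbit}
For $d\ge 4$ we have
\[
\log f(d)=\tfrac12(\log d)^2+O(\log d\,\log\log d).
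\]
\end{thm}

We put $F(d):=8d^2f(2d)$, so that $\log F(d)$ obeys the same estimate. The upper bound in Theorem~\ref{t:main} will be proved in the form $\iota(d)\le F(d)$. There is also a version in which $d$ may grow with $|G|$ and no constant depends on $d$.

\begin{thm}[Uniform version]\label{t:uniform}
There is an absolute constant $N_0$ with the following property. Let $G$ be a finite group with $N:=\log|G|\ge N_0$, and let $1\le d\le N^{1/5}$. Suppose that $\diam(G)\ge |G|^{1/d}$ and that
\begin{equation}\label{e:factors}
\diam(T)\le 2^{N^{2/3}}\quad\text{for every non-abelian composition factor $T$ of $G$.}
\end{equation}
Then a subgroup of $G$ of index at most $F(d)$ has a cyclic quotient of order at least $2^{-\sqrt N}\diam(G)$.
\end{thm}

For large $N$, the inequality in \eqref{e:factors} holds for alternating groups \cite{HS} and for groups of Lie type of bounded rank \cite{BGT1,PS}. Babai's conjecture \cite{BS} predicts that it always holds.

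\subsection{Applications.}
\subsubsection{Groups of polynomial growth.}
A first step in describing an infinite group of polynomial growth is to find a subgroup of finite index that maps onto $\bbz$. Theorem~\ref{t:orbit} says how far down one has to go.

\begin{thm}\label{t:growth}
An infinite finitely generated group of polynomial growth of degree at most $d$ has a subgroup of index at most $2d^2f(d)$ that maps onto $\bbz$. There are such groups in which every subgroup mapping onto $\bbz$ has index at least $2^{\frac12(\log d)^2-O(\log d)}$.
\end{thm}
\begin{proof}
By Gromov's theorem \cite{Gro}, the group $\Gamma$ has a normal nilpotent subgroup $\Gamma_0$ of finite index. The finite group $\Gamma/\Gamma_0$ acts on $W:=\Hom(\Gamma_0,\bbq)$, and $1\le\dim W\le d$. By Lemma~\ref{l:rational}, there is $\Gamma_0\le K\le \Gamma$ of index at most $2d^2f(d)$ with $W^K\ne0$. By transfer, $\Hom(K,\bbq)=W^K$, so $K$ maps onto $\bbz$.

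For the second claim take $\Gamma=\Lambda\rtimes H$ as in Section~\ref{s:lower}, with $d/4<2^m\le d$. If a finite index subgroup $K$ maps onto $\bbz$, this map is non-zero on $K\cap\Lambda$. So the image of $K$ in $H$ fixes a non-zero vector, and Proposition~\ref{p:BW} applies.
\end{proof}

\subsubsection{Non-negative Ricci curvature.}
The fundamental group of a closed $d$-manifold of non-negative Ricci curvature has polynomial growth of degree at most $d$ \cite{Mil1}. This gives the following statement, which applies in particular to flat manifolds.

\begin{cor}
A closed $d$-manifold with non-negative Ricci curvature and infinite fundamental group has a cover of degree at most $2^{(\frac12+o(1))(\log d)^2}$ with positive first Betti number.
\end{cor}

\subsubsection{The Lubotzky--Weiss inequality.}
Lubotzky and Weiss \cite{LW} showed that groups which form expanders with boundedly many generators satisfy, for some constant $c$,
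\begin{equation}\label{e:LW}
|K/[K,K]|\le c^{[G:K]}\quad\text{for every subgroup } K\le G.
\end{equation}
By \cite{BT}, this inequality forces $\diam(G)=|G|^{o(1)}$. We find the rate.

\begin{thm}\label{t:LW}
Fix $c\ge4$. If $G$ satisfies \eqref{e:factors} and \eqref{e:LW}, then, as $N=\log|G|\to\infty$,
\[
\log\diam(G)\le N\cdot 2^{-(\sqrt2+o(1))\sqrt{\log N}} .
\]
Equality holds for an infinite sequence of such groups.
\end{thm}
\begin{proof}
Let $d:=N/\log\diam(G)$. We may assume $d\le N^{1/5}$, as otherwise the bound is clear. Theorem~\ref{t:uniform} and \eqref{e:LW} give $N/d-\sqrt N\le F(d)\log c$, and so $N\le 2dF(d)\log c$. Hence $d\to\infty$, and $\log N\le(\frac12+o(1))(\log d)^2$ by Theorem~\ref{t:orbit}. This is the stated inequality. The examples are given in Section~\ref{ss:LWexample}.
\end{proof}

\subsection{Comparison with earlier work.}
The theorem of \cite{BT} is deduced from the structure theorem for approximate groups \cite{BGT2}, whose constants are ineffective. Earlier, Lee and Makarychev \cite{LM} found a large cyclic quotient in a subgroup of bounded index when the Cayley graph is doubling at every scale. Shalom and Tao \cite{ST} gave an effective form of Gromov's theorem.

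The closest result that we know is due to Tessera and Tointon \cite{TT}. They obtain the sharp bound for the index of the {\em nilpotent} subgroup in the finitary Gromov theorem. It is the largest order of a finite subgroup of $\GL_d(\bbz)$, and it leads to $\iota(d)\le 2^{O(d\log d)}$. Such a route cannot avoid factorial bounds, as the groups $(\bbz/p\bbz)\wr\Sym(d)$ show. Likewise, Collins' optimal form of Jordan's theorem \cite{Col} gives only $f(d)\le (d+1)!$ for $d\ge71$.

Tiep \cite{Tie} proved that a finite subgroup of $\GL_d(\bbc)$ has a semi-invariant of degree $O(d)$. Theorem~\ref{t:orbit} gives the corresponding degree for semi-invariants that are products of linear forms.

The reduction in Section~\ref{ss:reduction} is the usual one of Clifford theory. Lemma~\ref{l:series} uses an argument that goes back to Milnor \cite{Mil2}. Series of this kind are used in \cite{EMST} to bound diameters of arbitrary finite groups. The count of monomials in Section~\ref{s:lower} is a standard device for Reed--Muller codes; compare \cite{KS}.

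Unlike \cite{BT}, we use the classification of finite simple groups. The constant $c$ that accompanies $\iota(d)$ remains ineffective in our proof, and Theorems~\ref{t:uniform} and \ref{t:LW} carry the hypothesis \eqref{e:factors}. Eberhard and Sabatini \cite{ES} ask for the largest value of $\diam(G)$ when $G$ is an expander with boundedly many generators. Theorem~\ref{t:LW} does not answer that question. It shows how much can be deduced from \eqref{e:LW} alone.

\section{Preliminary results}
\subsection{Notation.}
Given a generating set $Y$ of $G$, we write $|g|$ for word length and $B(r)$ for the ball of radius $r$. We use the same symbols in quotients of $G$.

We use Schreier's lemma in two forms. If $[G:K]=n$, then each $g\in K$ is a product of at most $|g|$ elements of $K\cap B(2n-1)$. If $K$ is normal and $\diam(G/K,Y)=D$, then $K\cap B(2D+1)$ generates $K$.

A {\em character} is a homomorphism to $\bbr/\bbz$. We write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer, and $\|\chi\|_S:=\max_{s\in S}\|\chi(s)\|$. Induction on $j$ shows that
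\begin{equation}\label{e:multiples}
\|j\alpha\|\le \tfrac1{10}\ \text{ for } 1\le j\le J\quad\Longrightarrow\quad \|\alpha\|\le \tfrac1{10J}.
\end{equation}

\subsection{The results of Breuillard and Tointon.}
The next theorem is used only for the upper bound in Theorem~\ref{t:main}, through Lemma~\ref{l:small}(2) and Section~\ref{ss:main}.

\begin{thm}[\cite{BT}]\label{t:BT}
Suppose $R:=\diam(G,Y)\ge|G|^{1/d}$.
\begin{enumerate}
\item $G$ has moderate growth. In particular $|B(j)|\gg_d|G|$ for $j\ge R/8$.
\item There is a subgroup $K_1$ of index $n\ll_d1$ with a cyclic quotient whose diameter, with respect to the image of $K_1\cap B(2n-1)$, is $\gg_dR$.
\end{enumerate}
\end{thm}

\subsection{Characters that are small on a generating set.}
\begin{lem}\label{l:small}
Let $V\ne0$ be a finite abelian group, let $S$ be a generating set, and let $D:=\diam(V,S)$.
\begin{enumerate}
\item There is a character $\chi\neq0$ with $\|\chi\|_S\le (\log|V|)^2/\sqrt D$.
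\item If $|V|\le D^d$, there is a character $\chi\ne0$ with $\|\chi\|_S\ll_d 1/D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $n:=\log|V|$. Let $S_0$ be a maximal subset of $S$ that satisfies no non-trivial relation with coefficients in $\{0,\pm1\}$. Then $|S_0|\le n$, and each element of $S$ is a $\{0,\pm1\}$-combination of $S_0$. Choose $\chi\ne0$ that minimizes $\delta:=\|\chi\|_{S_0}$.

Consider the walk that picks $s\in S_0$ uniformly and adds $0,s,-s$ with probabilities $\frac12,\frac14,\frac14$. Its eigenvalue at a character $\xi\ne0$ is the mean of $\cos^2(\pi\xi(s))$, which lies in $[0,1-4\delta^2/n]$. The $\lfloor n^2/\delta^2\rfloor$-th power of this number is less than $1/|V|$. So after that many steps every element has positive probability. Therefore $D\le n^2/\delta^2$, and $\|\chi\|_S\le n\delta\le n^2/\sqrt D$.

(2) We may assume $D\ge16$. Choose $j\in[D/8,D/4]$ with $|B(j+1)\setminus B(j)|\le16|V|/D$, and let $A:=B(j)$. By Theorem~\ref{t:BT}(1), the density $\alpha$ of $A$ is $\gg_d1$. Let $\widehat A$ be the Fourier transform of the indicator function of $A$, normalized so that $\widehat A(0)=\alpha$.

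There is $x\notin A+A+A$, and for it $\sum_\xi\widehat A(\xi)^3e^{2\pi i\xi(x)}=0$. By Parseval's identity, $|\widehat A(\chi)|\ge\alpha^2$ for some $\chi\ne0$. For $s\in S$ we get
\[
|e^{2\pi i\chi(s)}-1|\,\alpha^2\le \frac{|(A+s)\triangle A|}{|V|}\le\frac{32}{D}.\qedhere
\]
\end{proof}

\subsection{Extending a small character.}
\begin{lem}\label{l:extend}
Let $V$ be an abelian normal subgroup of a finite group $G$, and suppose that every coset of $V$ meets $B(L)$. Let $V\le K\le G$, and let $\psi$ be a $K$-invariant character of $V$ with $\|\psi\|_{V\cap B(3L)}\le\frac1{100}$. Then $\psi$ extends to a character $\Psi$ of $K$ with $\|\Psi\|_{K\cap B(2L)}\le\frac1{50}$.
\end{lem}
\begin{proof}
Choose a section $s:K/V\to K\cap B(L)$ with $s(1)=1$. Let $c(a,b)\in[-\frac1{100},\frac1{100}]$ be the lift of $\psi(s(a)s(b)s(ab)^{-1})$. As $\psi$ is $K$-invariant, the identity
\[
c(a,b)+c(ab,x)=c(b,x)+c(a,bx)
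\]
holds modulo $1$. All four terms are small, so it holds in $\bbr$.

Let $\beta(a)$ be the mean of $c(a,x)$ over $x\in K/V$. Averaging the identity gives $c(a,b)=\beta(a)+\beta(b)-\beta(ab)$. Hence $\Psi(v\,s(a)):=\psi(v)+\beta(a)$ is a character of $K$, and it extends $\psi$ since $\beta(1)=0$. If $v\,s(a)\in B(2L)$, then $v\in B(3L)$, which gives the bound.
\end{proof}

\subsection{Fixed vectors of rational groups.}
\begin{lem}\label{l:rational}
Let $H$ be a finite subgroup of $\GL_r(\bbq)$, $r\ge1$. Then $|H|\le3^{r^2}$, and a subgroup of $H$ of index at most $2r^2f(r)$ fixes a non-zero vector of $\bbq^r$.
\end{lem}
\begin{proof}
The group $H$ preserves a lattice, and by Minkowski's lemma it embeds in $\GL_r(\bbf_3)$. A subgroup of index at most $f(r)$ preserves a complex line. It acts on this line through the $e$-th roots of unity for some minimal $e$. A primitive $e$-th root of unity is then an eigenvalue of a rational $r\times r$ matrix. So $\varphi(e)\le r$, and $e\le2r^2$. The kernel of the action on the line fixes a non-zero complex vector, and hence a rational one.
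\end{proof}

\subsection{A normal series with short generators.}
\begin{lem}\label{l:series}
Let $Y$ generate $G$, and let $N:=\log|G|\ge4$. Let $\theta\ge2$ be an upper bound for $\diam(T)$ over the non-abelian composition factors $T$ of $G$. There is a series $G=G_0>G_1>\dots>G_t=1$ of normal subgroups, with $t\ll(\log N)^2$, such that:
\begin{enumerate}
\item each $G_i/G_{i+1}$ is abelian or has diameter $O(N^3\theta^2)$;
\item each $G_i$ is generated by $G_i\cap B(\ell)$, for some integer $\ell\le(N\theta)^{O((\log N)^2)}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $G_i$ is not perfect, let $G_{i+1}:=[G_i,G_i]$. If $G_i\ne1$ is perfect, let $G_{i+1}$ be the intersection of its maximal normal subgroups. In the second case $G_i/G_{i+1}$ is {\em semisimple}, that is, a direct product of non-abelian simple groups. A product of $s$ such groups, each of diameter at most $\theta$, has diameter $O(s^3\theta^2)$ \cite[Lemma 5.4]{BS}. This gives (1).

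Next we bound $t$. A soluble group of order at most $2^N$ has derived length $O(\log N)$ \cite{Gla}. So it suffices to show that there are $O(\log N)$ semisimple steps. Our series descends at least as fast as any normal series whose factors are alternately soluble and semisimple. So it suffices to produce one such series with $O(\log N)$ factors.

Factor out the soluble radical of $G$, and let $s\le N$ be the number of simple factors of the socle of the quotient. By Schreier's conjecture, the kernel of the action on these factors is soluble modulo the socle. Now repeat the construction with the image in $\Sym(s)$. The order of a non-abelian simple group is divisible by $4$, while $2^s\nmid s!$ for $s\ge1$. So the next socle has at most $s/2$ factors, and the construction stops after $O(\log N)$ rounds.

For (2), suppose that $G_i\cap B(\ell_i)$ generates $G_i$. At a semisimple step, Schreier's lemma gives $\ell_{i+1}\ll N^3\theta^2\ell_i$. At an abelian step, $G_{i+1}$ is the normal closure in $G$ of a subset $C$ of $B(4\ell_i)$. The subgroups generated by the conjugates of $C$ under $B(j)$, $j=0,1,\dots$, increase strictly until they reach $G_{i+1}$. This takes at most $N$ steps, so we may take $\ell_{i+1}\le4\ell_i+2N$.
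\end{proof}

\section{Small characters, small orbits, and cyclic quotients.}
\subsection{Statement.}
In this section $d\ge1$ and $h:=3^{4d^2}$. Both Theorem~\ref{t:uniform} and the upper bound in Theorem~\ref{t:main} are reduced to the next proposition.

\begin{prop}[Descent]\label{p:descent}
Let $V$ be an abelian normal subgroup of a finite group $G$ generated by $Y$. Let $\ell,L$ be positive integers, and let $\Sigma$ be the set of all $G$-conjugates of elements of $V\cap B(3L)$. Suppose that
\begin{enumerate}
\item every coset of $V$ meets $B(L)$, and $V\cap B(\ell)$ generates $V$;
\item $L/\ell\ge2h\,|V|^{1/(2d)}$;
\item $V$ has a character $\chi\ne0$ with $\|\chi\|_\Sigma\le1/(100h)$.
\end{enumerate}
Then a subgroup of $G$ of index at most $F(d)$ has a cyclic quotient of order at least $L/h$.
\end{prop}

\subsection{Proposition~\ref{p:descent} (Descent) implies $\iota(d)\le F(d)$.}\label{ss:main}
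Let $R:=\diam(G,Y)=\diam(G)\ge|G|^{1/d}$. Constants here depend on $d$. We may assume that $R$ is large, since otherwise the trivial quotient of $G$ will do.

Take $K_1$ as in Theorem~\ref{t:BT}(2), and apply Lemma~\ref{l:small}(2), with $2d$ in place of $d$, to its cyclic quotient. By Schreier's lemma we get a character $\chi\ne0$ of $K_1$ such that
\begin{equation}\label{e:lipschitz}
\|\chi(g)\|\ll|g|/R\qquad(g\in K_1).
\end{equation}
As $K_1$ is generated by elements of bounded length, $\chi$ has order $\gg R$. So its restriction to the normal core $K_0$ of $K_1$ is non-zero.

We pass to $G/[K_0,K_0]$ and put $V:=K_0/[K_0,K_0]$, $n_0:=[G:K_0]\ll1$ and $\ell:=2n_0$. Let $L:=\lfloor c'R\rfloor$, where $c'>0$ is a small constant. Then condition (1) of the proposition holds. So does (2), because $|V|^{1/(2d)}\le R^{1/2}$. Since $V$ is abelian, $\Sigma\subseteq B(3L+2n_0)$, and (3) follows from \eqref{e:lipschitz} if $c'$ is small enough. The proposition gives a subgroup of index at most $F(d)$ with a cyclic quotient of order $\gg R$. \qed

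\subsection{Proposition~\ref{p:descent} (Descent) implies Theorem~\ref{t:uniform} (Uniform version).}
Let $R:=\diam(G,Y)=\diam(G)$, so that $\log R\ge N^{4/5}$. Take the series of Lemma~\ref{l:series} with $\theta=2^{N^{2/3}}$, and put $\rho:=10(100hN^2)^2$. Then $\log\rho\ll N^{2/5}$. If $N_0$ is large, we have
\[
2h\rho^{t+1}\le2^{\sqrt N},\qquad \ell\le R^{1/4},
\]
and also $\ell\diam(G_i/G_{i+1})\le R^{1/4}$ for each non-abelian factor.

Let $R_i:=\diam(G/G_i,Y)$. As $R>\rho^t$, there is a largest $i$ with $R_{i+1}\ge\rho\max(R_i,1)$, and for it $R_{i+1}\ge R/\rho^t$. Put $L:=\lfloor R_{i+1}/\rho\rfloor$. Then
\[
L\ge R_i\qquad\text{and}\qquad L\ge2^{-\sqrt N}hR.
\]
We pass to $G/G_{i+1}$ and put $V:=G_i/G_{i+1}$. We have $R_{i+1}\le R_i+\ell\diam(V)$. If $V$ were non-abelian, this would give $R_{i+1}\le2R^{1/4}$, which is false. So $V$ is abelian.

Condition (1) of the proposition holds. Condition (2) holds because
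\[
L/\ell\ge2^{-\sqrt N}hR^{3/4}\ge2hR^{1/2}\ge 2h|V|^{1/(2d)}.
\]
For (3), note that every conjugation on $V$ is induced by an element of $B(L)$. So the generating set $\Sigma$ of $V$ lies in $B(5L)$, and
\[
\rho L\le R_{i+1}\le L+5L\diam(V,\Sigma).
\]
Hence $\diam(V,\Sigma)\ge(100hN^2)^2$, and Lemma~\ref{l:small}(1) supplies $\chi$. The proposition now gives a cyclic quotient of order at least $L/h\ge2^{-\sqrt N}R$. \qed

\subsection{Proof of Proposition~\ref{p:descent}.}
We lift the conjugates of $\chi$ to real vectors. These span a rational representation of dimension at most $2d$, and there we can use Lemma~\ref{l:rational}.

{\em Step 1: lifting.} Let $\Sigma_1$ be the set of conjugates of elements of $V\cap B(\ell)$. Let $J:=\lfloor L/\ell\rfloor$, so that $J\ge h|V|^{1/(2d)}$. If $\sigma\in\Sigma_1$, then $\sigma^j\in\Sigma$ for $j\le J$. So $\|\chi\|_{\Sigma_1}\le1/(10J)$ by \eqref{e:multiples}.

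Let $\mathcal L$ be the group of those $x\in\bbq^{\Sigma_1}$ that agree modulo $1$ with the restriction of a character of $V$. The group $G$ acts on $\mathcal L$ by permuting coordinates, and $V$ acts trivially. As $\Sigma_1$ generates $V$, reduction modulo $1$ is an equivariant homomorphism from $\mathcal L$ to the dual group of $V$. Its kernel is $\bbz^{\Sigma_1}$. Let $\tilde\chi\in\mathcal L$ be the lift of $\chi$ with $\|\tilde\chi\|_\infty\le1/(10J)$, and let $W$ be the $\bbq$-span of $G\tilde\chi$.

{\em Step 2: $\dim W\le2d$.} Suppose not, and choose $r:=\lfloor2d\rfloor+1\le3d$ linearly independent vectors in $G\tilde\chi$. Consider their combinations with integer coefficients in $[0,J/d]$. Two different combinations differ by a non-zero vector of supremum norm at most $r/(10d)<1$. So they define different characters. This gives
\[
|V|\ge(J/d)^r\ge|V|^{r/(2d)}>|V|,
\]
a contradiction.

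{\em Step 3: an invariant character.} Let $H$ be the image of $G$ in $\GL(W)$. By Lemma~\ref{l:rational}, $|H|\le h$, and there is $H_0\le H$ of index at most $F(d)$ with $W^{H_0}\ne0$. Let $K\ge V$ be the preimage of $H_0$ in $G$.

The orbit $G\tilde\chi$ spans $W$, so for some $g\in G$ the vector
\[
\tilde\psi:=\sum_{k\in H_0}kg\tilde\chi
\]
is non-zero. It is fixed by $K$, and $\|\tilde\psi\|_\infty\le h/(10J)<1$. Hence it reduces to a $K$-invariant character $\psi\ne0$ of $V$. This character is a sum of at most $h$ conjugates of $\chi$, and $\Sigma$ is invariant under conjugation. So $\|\psi\|_\Sigma\le\frac1{100}$.

{\em Step 4: the cyclic quotient.} By Lemma~\ref{l:extend}, $\psi$ extends to a character $\Psi\ne0$ of $K$ with $\|\Psi\|_{K\cap B(2L)}\le\frac1{50}$. Since $[G:K]\le h$, there is $g\in K\cap B(2h)$ with $\Psi(g)\ne0$. Put $J':=\lfloor L/h\rfloor\ge1$. The powers $g^j$, $j\le J'$, lie in $B(2L)$, so \eqref{e:multiples} gives $0<\|\Psi(g)\|\le1/(10J')$. Thus the cyclic group $\Psi(K)$ has order at least $10J'\ge L/h$. \qed

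\section{Proof of the upper bound in Theorem~\ref{t:orbit} (Small orbit).}
The heart of the matter is the case of simple groups.

\begin{prop}[Simple groups]\label{p:simple}
Let $T$ be a non-abelian finite simple group with an irreducible projective complex representation of dimension $e=2^y>1$. Then $T$ has an orbit on lines whose size $g$ satisfies
\[
\log(g\,|\Out T|)\le\tfrac12y^2+C_1y\log(2+y),
\]
where $C_1$ is an absolute constant.
\end{prop}

\subsection{Proposition~\ref{p:simple} (Simple groups) implies the upper bound.}\label{ss:reduction}
Let $C:=C_1+3$ and $\Phi(x):=\frac12x^2+Cx\log(2+x)$. On $[0,\infty)$ this function is increasing and superadditive, and $\Phi(x)\ge x$. We prove by induction on $n=\dim W$ that a finite group $H\le\GL(W)$ has an orbit on lines of size at most $2^{\Phi(x)}$, where $x:=\log n$. A finite subgroup of $\PGL(W)$ lifts to a finite subgroup of $\SL(W)$, so the induction hypothesis also applies to projective representations. Assume $n>1$.

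If $W$ is reducible, we pass to a proper invariant subspace. If $H$ permutes transitively the summands of a decomposition of $W$ into $s\ge2$ subspaces, we apply the induction hypothesis to the stabilizer of one summand. This gives an orbit of size at most $s\,2^{\Phi(x-\log s)}\le2^{\Phi(x)}$. So we may assume that $H$ is irreducible and primitive.

Let $Z$ be the group of scalars in $H$, and let $M/Z$ be a minimal normal subgroup of $H/Z$. By Clifford's theorem, $W$ is a homogeneous $M$-module. So $W=W_1\otimes W_2$, where $H$ acts projectively on both factors, $M$ is irreducible on $W_1$, and $\dim W_1>1$. If $\dim W_2>1$, we take the tensor product of two lines with small orbits and use the superadditivity of $\Phi$. So we may assume that $M$ is irreducible on $W$. There are two cases.

{\em $M/Z$ is an elementary abelian $p$-group.} The centre of $M$ is $Z$, so the commutator defines a non-degenerate alternating form on $M/Z$. Thus $|M/Z|=p^{2m}$ and $n=p^m$. The preimage of a Lagrangian subspace is abelian, and it acts on $W$ by $n$ distinct linear characters. The resulting eigenlines, taken over all Lagrangian subspaces, form an $H$-invariant set of size at most
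\[
n\prod_{i=1}^m(p^i+1)\le n\,2^mp^{m(m+1)/2}\le2^{x^2/2+3x}.
\]

{\em $M/Z\cong T^s$ with $T$ non-abelian simple.} Now $[M,M]$ is a central product of $s$ quasisimple groups, which $H$ permutes transitively. So $W$ is a tensor product of $s$ irreducible projective representations of $T$ of the same dimension $2^y>1$, and $x=sy$. An element that centralizes $M/Z$ centralizes the perfect group $[M,M]$, and so is scalar. Hence $H/Z$ embeds in $\Aut(T)\wr\Sym(s)$, and $[H:M]\le|\Out T|^s\,s!$.

Take the tensor product of the $s$ lines given by Proposition~\ref{p:simple}. The logarithm of the size of its $H$-orbit is at most
\[
s\left(\tfrac12y^2+C_1y\log(2+y)\right)+s\log s\le\Phi(x).
\]
This completes the induction. \qed

\medskip
It remains to prove Proposition~\ref{p:simple}. Since $y\ge1$, we may discard finitely many groups $T$. By the classification, $T$ is then alternating or of Lie type.

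\subsection{Alternating groups.}
Let $T=\Alt(n)$ with $n$ large, so $|\Out T|=2$. We show that $\log g\ll y\log(2+y)$. This is clear whenever $n\ll y$, as $g\le n!$. If the representation does not lift to a linear representation of $T$, then $e\ge2^{n/2-3}$ by Schur's work \cite{Sch}, and so $n\ll y$.

Otherwise the representation is a constituent of the restriction of a Specht module $S^\lambda$, and $e\ge\frac12\dim S^\lambda$. Replacing $\lambda$ by its transpose, we may assume that its first row, of length $\lambda_1$, is at least as long as its first column. Let $s:=n-\lambda_1\ge1$. The subgroup $\Sym(\lambda_1)$ fixes a non-zero vector of $S^\lambda$. The restriction of $S^\lambda$ to $T$ has at most two constituents, and they are conjugate under $\Sym(n)$. So a conjugate of $\Alt(\lambda_1)$ fixes a non-zero vector of our representation, and $g\le n^s$.

We claim that
\begin{equation}\label{e:specht}
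\dim S^\lambda\ge\binom{\lambda_1}{j}\qquad\text{for } j\le\min(s,\lambda_1).
\end{equation}
By the branching rule we may keep only $j$ boxes below the first row. Write $1,\dots,j$ in the first $j$ boxes of the first row. Then any $j$ of the remaining $\lambda_1$ numbers can be placed below the first row so as to complete a standard tableau. This proves \eqref{e:specht}.

If $s\le n/3$, then $\lambda_1\ge2s$, and \eqref{e:specht} gives $s\le s\log(\lambda_1/s)\le y+1$. Hence
\[
s\log n\le s\log(\lambda_1/s)+s\log s+s\ll y\log(2+y).
\]
If $s>n/3$ and $\lambda_1\ge n/10$, then \eqref{e:specht} with $j=\lfloor n/20\rfloor$ gives $n\ll y$. If $\lambda_1<n/10$, every hook has length at most $n/5$. Then $\dim S^\lambda\ge n!/(n/5)^n\ge(5/3)^n$, and again $n\ll y$.

\subsection{Groups of Lie type.}
Let $T$ be of Lie type over $\bbf_q$, of characteristic $p$. We use the lower bounds of Landazuri and Seitz \cite{LS} for $e$. If the rank is bounded, they give $|\Aut T|\le e^{O(1)}$, which is enough. So let $T$ be a classical group of large rank, whose root system has $u$ positive roots. The bounds imply the following.
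\[
\begin{array}{lll}
T & u & e\\ \hline
\mathrm{PSL}_m(q),\ \mathrm{PSU}_m(q) & \le m^2/2 & \ge q^{m-2}\\
\mathrm{PSp}_{2m}(q),\ q\text{ odd} & = m^2 & \ge q^{m-1}\\
\text{all others, of rank } m\quad & \le m^2 & \ge q^{2m-4}
\end{array}
\]
In particular $m\log q\ll y$ and $\log|\Out T|\ll y$.

A Sylow $p$-subgroup of $T$ has index at most $q^{u+O(m)}$. Its preimage in a finite central extension of $T$ is nilpotent, so its irreducible representations are induced from linear characters. Hence a subgroup of index at most $e$ in the Sylow subgroup fixes a line. This gives
\begin{equation}\label{e:sylow}
\log g\le u\log q+O(y).
\end{equation}
In the three rows of the table, the right side is at most
\[
\frac{y^2}{2\log q}+O(y),\qquad\frac{y^2}{\log q}+O(y),\qquad\frac{y^2}{4\log q}+O(y),
\]
respectively. So we are done unless $T=\mathrm{PSp}_{2m}(3)$. In that case \eqref{e:sylow} still suffices if $e\ge3^{3m/2}$, because then $m^2\log3\le4y^2/(9\log3)\le y^2/2$.

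Suppose finally that $T=\mathrm{PSp}_{2m}(3)$ and $e<3^{3m/2}$. The representation lifts to $\Sp_{2m}(3)$. Let $A\rtimes\GL_m(3)$ be the stabilizer of a Lagrangian subspace. The group $A$ is abelian of order $3^{m(m+1)/2}$, and its characters correspond equivariantly to quadratic forms in $m$ variables. Some non-zero form $Q$ occurs in the representation, and all its $\GL_m(3)$-conjugates occur with the same multiplicity.

A form of rank $k$ has $\gg3^{km-k(k-1)/2}$ conjugates, which is $\gg3^{2m}$ for $2\le k\le m$. As $m$ is large, $Q$ has rank one. It has $(3^m-1)/2$ conjugates, so its eigenspace has dimension at most $3^{m/2+1}$. The stabilizer of $Q$ contains $\SL_{m-1}(3)$, whose non-trivial representations have dimension at least $3^{m-3}$. So $\SL_{m-1}(3)$ acts trivially on the eigenspace, and $A\rtimes\SL_{m-1}(3)$ fixes a line. This subgroup has index $3^{m^2/2+O(m)}$ in $\Sp_{2m}(3)$. Therefore
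\[
\log g\le\frac{m^2}{2}\log3+O(m)\le\frac{y^2}{2\log3}+O(y).
\]
This proves Proposition~\ref{p:simple}. \qed

\section{The lower bounds: Barnes--Wall lattices.}\label{s:lower}
\subsection{A group without small orbits.}
Let $m\ge8$ be even, and put
\[
n:=2^m,\qquad b:=2^{\binom{m-6}{2}}.
\]
Index the coordinates of $\bbq^n$ by $\bbf_2^m$. Let $E$ be the extraspecial group generated by the translations of $\bbf_2^m$ and the diagonal matrices $((-1)^{a\cdot x})_x$. Let $H$ be the group of rational orthogonal matrices that normalize $E$. It is finite, and it is the automorphism group of a Barnes--Wall lattice $\Lambda\subset\bbq^n$. Moreover $H/E\cong\Omega^+_{2m}(2)$, acting naturally on $E/Z(E)$; see \cite{NRS}.

The group $H$ contains the Hadamard matrix $U:=2^{-m/2}((-1)^{x\cdot y})_{x,y}$. It also contains the diagonal matrices $D_Q:=((-1)^{Q(x)})_x$, where $Q$ is a polynomial over $\bbf_2$ of degree at most $2$.

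\begin{prop}\label{p:BW}
Every orbit of $H$ on the lines of $\bbc^n$ has at least $b$ elements.
\end{prop}
\begin{proof}
Let $v$ be a unit vector, and choose $Q$ uniformly at random. The values of $Q$ at any four distinct points are independent and uniform. So each coordinate of $UD_Qv$ has fourth absolute moment at most $3/n^2$. Hence the orbit of $v$ contains a unit vector $w$ with $\sum_x|w_x|^4\le3/n$. By the Cauchy--Schwarz inequality, its support $S$ has at least $n/3$ elements.

The matrix $D_Q$ fixes the line $\bbc w$ exactly when $Q$ is constant on $S$. So the orbit of this line has at least $2^{r-1}$ elements, where $r$ is the dimension of the space of restrictions to $S$ of polynomials of degree at most $2$.

Order the multilinear monomials by degree and then lexicographically. Call a monomial {\em standard} if its restriction to $S$ is not a linear combination of restrictions of smaller ones. There are $|S|$ standard monomials, they are linearly independent on $S$, and every divisor of a standard monomial is standard.

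If there were four non-standard quadratic monomials in disjoint pairs of variables, we would get $|S|\le(3/4)^4n<n/3$. So there is a set of at most six variables that meets every non-standard quadratic monomial. The quadratic monomials in the other variables are standard, and so is $1$. Therefore $r-1\ge\binom{m-6}{2}$.
\end{proof}

Taking $m$ even with $d/4<2^m\le d$, we get $\log f(d)\ge\frac12(\log d)^2-O(\log d)$. This completes the proof of Theorem~\ref{t:orbit}.

\subsection{The lower bound in Theorem~\ref{t:main}.}
For a prime $p>\max(b,|H|)$, let $V:=\Lambda/p\Lambda$ and $G_p:=V\rtimes H$.

\begin{lem}\label{l:example}
We have $\diam(G_p)\ge(p-1)/2$. If $K\le G_p$ has index less than $b$, then $K=V\rtimes K_0$ with $K_0\le H$, and $K$ and $K_0$ have isomorphic abelianizations.
\end{lem}
\begin{proof}
The group $E$ spans the full matrix ring over $\bbz[1/2]$, so $V$ is a simple $H$-module. Let $\lambda$ be a shortest non-zero vector of $\Lambda$. Then $H\cup\{\pm\lambda\}$ generates $G_p$. The $V$-component of a product of $j$ generators is the image of a lattice vector of length at most $j|\lambda|$. By comparing volumes, there are at most $(2j+1)^n$ such vectors. Since $|V|=p^n$, the first claim follows.

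If $[G_p:K]<b<p$, then $V\le K$, so $K=V\rtimes K_0$ with $[H:K_0]<b$. By Proposition~\ref{p:BW}, $K_0$ fixes no non-zero vector. So $\sum_{k\in K_0}k$ vanishes on $\Lambda$. On the coinvariants $V/[V,K_0]$ this operator is multiplication by $|K_0|$, which is invertible. Hence $V=[V,K_0]$.
\end{proof}

Given a large $d$, choose $m$ even with $d/4\le2^m<d$, and let $p\to\infty$. As $|G_p|=p^n|H|$ and $n<d$, we eventually have $\diam(G_p)\ge|G_p|^{1/d}$. On the other hand, every abelian quotient of a subgroup of index less than $b$ has order at most $|H|$. So $\iota(d)\ge b=2^{\frac12(\log d)^2-O(\log d)}$. Together with Section~\ref{ss:main} and Theorem~\ref{t:orbit}, this proves Theorem~\ref{t:main}. \qed

\subsection{Equality in Theorem~\ref{t:LW}.}\label{ss:LWexample}
Let $m$ be large and even, and choose a prime $p$ with $2^{b/n-1}<p\le2^{b/n}$. We have $\log|H|\ll m^2$, so $p>\max(b,|H|)$. For $G=G_p$ we get
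\[
N=(1+o(1))\,b,\qquad m=(\sqrt2+o(1))\sqrt{\log N},\qquad\log\diam(G)\ge(1-o(1))\,N/2^m.
\]
Condition \eqref{e:factors} holds because $|H|\le2^{N^{2/3}}$. It remains to check \eqref{e:LW} with $c=4$. Let $K\le G$ have index $k$.

If $k\ge b$, then $|K|\le|G|\le4^k$. If $2^m\le k<b$, then by Lemma~\ref{l:example} the abelianization of $K$ has order at most $|H|\le4^k$.

Finally let $k<2^m$, so that $K=V\rtimes K_0$ with $[H:K_0]<2^m$. By the table in Section~4.3, $\Omega^+_{2m}(2)$ has no proper subgroup of such a small index. So $K_0E=H$. The image of $K_0\cap E$ in the simple module $E/Z(E)$ is then a non-zero submodule. As $Z(E)$ is the Frattini subgroup of $E$, we get $E\le K_0$, and so $K_0=H$. The group $H$ is perfect, so $K$ is perfect by Lemma~\ref{l:example}. \qed

\begin{thebibliography}{EMST}
\bibitem[BS]{BS} L. Babai, \'A. Seress, {\em On the diameter of permutation groups}, European J. Combin. 13 (1992), 231--243.
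\bibitem[BGT1]{BGT1} E. Breuillard, B. Green, T. Tao, {\em Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011), 774--819.
\bibitem[BGT2]{BGT2} E. Breuillard, B. Green, T. Tao, {\em The structure of approximate groups}, Publ. Math. IH\'ES 116 (2012), 115--221.
\bibitem[BT]{BT} E. Breuillard, M. Tointon, {\em Nilprogressions and groups with moderate growth}, Adv. Math. 289 (2016), 1008--1055.
\bibitem[Col]{Col} M. J. Collins, {\em On Jordan's theorem for complex linear groups}, J. Group Theory 10 (2007), 411--423.
\bibitem[EMST]{EMST} S. Eberhard, E. Maini, L. Sabatini, G. Tracey, {\em Diameter bounds for arbitrary finite groups and applications}, preprint, 2026.
\bibitem[ES]{ES} S. Eberhard, L. Sabatini, {\em Expanding groups with large diameter}, arXiv:2602.13582.
\bibitem[Gla]{Gla} S. P. Glasby, {\em The composition and derived lengths of a soluble group}, J. Algebra 120 (1989), 406--413.
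\bibitem[Gro]{Gro} M. Gromov, {\em Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.
\bibitem[HS]{HS} H. Helfgott, \'A. Seress, {\em On the diameter of permutation groups}, Ann. of Math. 179 (2014), 611--658.
\bibitem[KS]{KS} P. Keevash, B. Sudakov, {\em Set systems with restricted cross-intersections and the minimum rank of inclusion matrices}, SIAM J. Discrete Math. 18 (2005), 713--727.
\bibitem[LS]{LS} V. Landazuri, G. Seitz, {\em On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.
\bibitem[LM]{LM} J. R. Lee, Y. Makarychev, {\em Eigenvalue multiplicity and volume growth}, arXiv:0806.1745.
\bibitem[LW]{LW} A. Lubotzky, B. Weiss, {\em Groups and expanders}, in: Expanding graphs, DIMACS Ser. 10, Amer. Math. Soc., 1993, 95--109.
\bibitem[Mil1]{Mil1} J. Milnor, {\em A note on curvature and fundamental group}, J. Differential Geom. 2 (1968), 1--7.
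\bibitem[Mil2]{Mil2} J. Milnor, {\em Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968), 447--449.
\bibitem[NRS]{NRS} G. Nebe, E. Rains, N. Sloane, {\em The invariants of the Clifford groups}, Des. Codes Cryptogr. 24 (2001), 99--121.
\bibitem[PS]{PS} L. Pyber, E. Szab\'o, {\em Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. 29 (2016), 95--146.
\bibitem[Sch]{Sch} I. Schur, {\em \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.
\bibitem[ST]{ST} Y. Shalom, T. Tao, {\em A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. 20 (2010), 1502--1547.
\bibitem[TT]{TT} R. Tessera, M. Tointon, {\em Balls in groups: volume, structure and growth}, preprint, 2024.
\bibitem[Tie]{Tie} P. H. Tiep, {\em The $\alpha$-invariant and Thompson's conjecture}, Forum Math. Pi 4 (2016), e5.
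\end{thebibliography}

\end{document}
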